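\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}

\title{On minimal nonperfectly weight divisible even-hole-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ho\`ang conjectured that even-hole-free graphs are perfectly divisible. Let $W^*$ be the seven-vertex graph formed by a 5-hole and two nonadjacent vertices, one complete to the hole and the other adjacent to exactly two consecutive vertices of it. We prove the weighted form of the conjecture for all even-hole-free graphs with no induced $W^*$, and for all those with no induced pyramid. In fact, these graphs have a chordal induced subgraph that meets every maximal clique. The main step strengthens, for these graphs, the theorem of Chudnovsky and Seymour on bisimplicial vertices: some vertex lies in at most two maximal cliques.
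\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a set $X$ of vertices of $G$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, let $N[X]=X\cup N(X)$, and let $M(X)=V(G)\setminus N[X]$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (none) of the possible edges between them are present. We identify a set with the subgraph it induces. A graph is \emph{$H$-free} if it does not induce $H$. A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}.

A graph is \emph{perfectly weight divisible} if, for each positive integral weighting of its vertices, every nonempty induced subgraph $H$ has a perfect induced subgraph that meets all cliques of maximum weight in $H$. Requiring this only for unit weights gives \emph{perfect divisibility} \cite{CSi,H18}. A graph is MNPWD if it is not perfectly weight divisible, but all its proper induced subgraphs are.

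Sivaraman conjectured that fork-free graphs are perfectly divisible (see \cite{KKS}). Xu and Zhuang \cite{XZ} reduced the weighted version to claw-free graphs, and Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ} proved it. Ho\`ang \cite{H26} proposed several further classes. Chen, Lan and Zhong \cite{CLZ} disproved his conjecture for graphs of stability number at most three. We consider the following one.

\begin{conjecture}[\cite{H26}]\label{conj}
Every even-hole-free graph is perfectly divisible.
\end{conjecture}

A vertex is \emph{bisimplicial} if its neighborhood is the union of two cliques. The natural tool for Conjecture~\ref{conj} is the following theorem of Chudnovsky and Seymour. Our formulation follows by applying \cite[1.2]{CSe} to $K\cup N[C]$, for each component $C$ of $M(K)$.

\begin{theorem}[\cite{CSe}]\label{bis}
If $G$ is even-hole-free and $K$ is a clique with $1\le |K|\le 2$, then every component of $M(K)$ contains a bisimplicial vertex of $G$.
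\end{theorem}

A bisimplicial vertex does not suffice for an induction: Chen \cite{Ch} constructed minimal nonperfectly divisible graphs that have one. We need a vertex lying in at most two maximal cliques, and we call such a vertex \emph{good}. Kloks, M\"uller and Vu\v{s}kovi\'c \cite{KMV} proved that every (even hole, diamond)-free graph has a vertex that is simplicial or has degree two, and so is good. We obtain good vertices in two much larger classes.

Let $W^*$ consist of a 5-hole $H$ and two nonadjacent vertices $x,c$, where $x$ is complete to $H$ and $c$ has exactly two neighbors in $H$, which are adjacent. The graph $W^*-c$ is the \emph{5-wheel}. A \emph{pyramid} consists of a triangle and three paths that join its vertices to a common vertex and are otherwise disjoint, with no other edges; at most one of the paths has length one.

\begin{theorem}\label{main}
Let $G$ be an even-hole-free graph that is $W^*$-free or pyramid-free, and let $K$ be a clique with $1\le |K|\le 2$. Then every component of $M(K)$ contains a good vertex of $G$.
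\end{theorem}

\begin{theorem}\label{div}
Every nonempty even-hole-free graph that is $W^*$-free or pyramid-free has a chordal induced subgraph that meets every maximal clique. Consequently, every MNPWD even-hole-free graph induces both $W^*$ and a pyramid.
\end{theorem}

\begin{corollary}\label{cor}
Even-hole-free graphs with no induced 5-wheel, and in particular those with no 5-hole, are perfectly weight divisible. Such a graph on $n$ vertices has at most $2n$ maximal cliques.
\end{corollary}

For comparison, da Silva and Vu\v{s}kovi\'c \cite{SV07} bounded the number of maximal cliques of an even-hole-free graph with $m$ edges by $n+2m$.

We do not settle Conjecture~\ref{conj} in full. An example in Section~\ref{sec4} shows that the conclusion of Theorem~\ref{main} is false for general even-hole-free graphs, so the remaining case needs a different induction.

As in \cite{ACHRS}, we find bisimplicial vertices by passing to auxiliary graphs with extra edges. A clique of such a graph need not be a clique of $G$; this is the gap in \cite{ACHRS} described in \cite{CSe}. In our setting this failure produces an induced $W^*$ (Lemma~\ref{findbis}).

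Section~\ref{sec2} describes the structure around a bisimplicial vertex that is not good. Theorem~\ref{main} is proved in Section~\ref{sec3}, and Theorem~\ref{div} in Section~\ref{sec4}.

\section{Bisimplicial vertices that are not good}\label{sec2}

In this section $G$ is even-hole-free. All paths are induced, $|P|$ is the length of $P$, and $\equiv$ means congruence modulo 2. If $F$ is connected and $s,s'\in N(F)$ are nonadjacent, an \emph{$F$-link} is a path from $s$ to $s'$ with interior in $F$. We use the following facts throughout.
\begin{itemize}
\item Two paths with the same ends that together form a hole have different parities. In particular, a link through $M(w)$ between two neighbors of $w$ is odd.
\item Two nonadjacent vertices cannot both have neighbors in each of three pairwise anticomplete connected sets. We call this forbidden configuration a \emph{theta} between the two vertices.
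\item The common neighbors of two nonadjacent vertices form a clique.
\end{itemize}

The next lemma combines the cutset lemmas for proper wheels and for short pyramids. They are stated in \cite[Section 3]{ACV}; see also \cite{CCKV,SV13}.

\begin{lemma}\label{cut}
Let $H$ be a hole, let $k\notin H$ have at least three neighbors in $H$, and let $u,u'$ lie in different components of $H\setminus N(k)$. If $k$ has exactly three neighbors $h,h',h''$ in $H$ and $h'\sim h''$, then every path from $u$ to $u'$ meets $N[\{k,h\}]$. Otherwise, every such path meets $N[k]$.
\end{lemma}

Let $v$ be bisimplicial and not good. Write $N(v)=X\cup Y\cup U$, where $U$ consists of the vertices adjacent to all other vertices of $N(v)$, and $X,Y$ are cliques partitioning the rest. There is an edge between $X$ and $Y$. As $G$ has no 4-hole, the neighborhoods in $Y$ of the vertices of $X$ are nested, and vice versa. Choose $x\in X$ and $y\in Y$ for which these neighborhoods are largest. Then $x\sim y$. Put
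\[
A=X\setminus N(y),\qquad A'=Y\setminus N(x),\qquad B=Y\cup U\cup\{v\}.
\]
The sets $A,A'$ are nonempty, $A$ is anticomplete to $Y$, $A'$ is anticomplete to $X$, and $B$ is a clique. We call the vertices of $A'$ \emph{caps}.

A \emph{branch} is a component of $M(\{x,v\})$ in which some cap has a neighbor. Every neighbor of a cap lies in $B$ or in a branch. For a branch $E$, let $S(E)=N(E)\setminus N(v)$, a subset of $N(x)$. An $E$-link from a cap to $S(E)$ is even, since it forms a hole with $v$ and $x$. Two branches are \emph{joined} if some cap has a neighbor in both. Interchanging $X$ and $Y$ gives symmetric notions, and we then speak of \emph{$y$-branches}.

A \emph{bridge} is a path from $A$ to $A'$ with interior in $M(v)$. Bridges are odd. A bridge is \emph{$x$-free} (\emph{$y$-free}) if $x$ ($y$) has no neighbor in its interior. No bridge is both, since it would form an even hole with $x$ and $y$.

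\begin{lemma}\label{branch}
\emph{(i)} If $E,E'$ are joined, then $S(E)$ is disjoint from and complete to $S(E')$.

\emph{(ii)} If the last interior vertex of a $y$-free bridge lies in a branch $E$, then $E$ is anticomplete to $A\cup\{y\}$.
\end{lemma}

\begin{proof}
(i) Take links from a common cap to $s\in S(E)$ and to $s'\in S(E')$. Both are even, so $s\ne s'$. If $s\not\sim s'$, their union is an even link through $M(x)$, which is impossible.

(ii) It suffices to show that $y\notin N(E)$, because a neighbor of $A$ in $E$ would then give a bridge that is both $x$-free and $y$-free. Suppose that $y\in N(E)$. Among the bridges satisfying the hypothesis, choose $P$, from $a$ to $c$, with the fewest neighbors of $x$. Let $s$ be the last of these neighbors, let $P'$ be the subpath from $a$ to $s$, and let $I=P\setminus P'\subseteq E$. Then $P'$ is odd. Take a shortest path $J$ in $E$ from $I$ to a vertex $j$ with a neighbor in $(P'-s)\cup\{y\}$.

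If $j\not\sim y$, rerouting $P$ through $J$ avoids $s$, contrary to the choice of $P$. So $j\sim y$, and hence $j\not\sim a$. The $(I\cup J)$-link from $y$ to $s$ and the path $y$-$v$-$P'$ are both odd, so $j$ has a neighbor in $P'-s$. The path from $a$ along $P'$ to $j$ is even, as it forms a hole with $v$ and $y$. Hence a path from $j$ to $c$ in $I\cup J$ is odd.

Let $Z$ run from $j$ to its last neighbor on $P'$, and then along $P'$ towards $s$, stopping at the first neighbor $u$ of $x$. Then $u\neq a$, and $Z$ is even since $y$-$Z$ is a link through $M(x)$. If $u\ne s$, then $v$-$c$-$\cdots$-$j$-$Z$ is an even link through $M(x)$. If $u=s$, then $Z$ and the even $(I\cup J)$-path from $j$ to $s$ form an even hole.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{clean}
\text{every branch is anticomplete to } A\cup\{y\}.
\end{equation}
Then $y$ is anticomplete to each $S(E)$, since otherwise it would complete an even $E$-link from a cap to an even hole. A \emph{$vy$-hole} is a hole containing the edge $vy$. The other neighbor of $v$ on such a hole lies in $A$.

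\begin{lemma}\label{holes}
A $vy$-hole $H$ has at most one vertex in $N(E)$, for each branch $E$. Hence $H$ meets no branch, and $v,y$ are the only neighbors of a cap in $H$.
\end{lemma}

\begin{proof}
Suppose not. On the path of $H$ from $v$ to $y$ that avoids the edge $vy$, let $s$ and $s'$ be the first and last vertices of $N(E)$. Both lie in $S(E)$. Let $c\in N(E)$ be a cap. If $H$ met a branch joined to $E$, it would enter and leave that branch at two common neighbors of $s$ and $s'$, which is impossible. So the segments from $v$ to $s$ and from $y$ to $s'$ form holes with $E$-links from $c$, and both are even. If $s\sim s'$, then $H$ is even. Otherwise the two segments, the edge $vy$ and an odd $E$-link form an even hole.
\end{proof}

An \emph{anchor} is a connected set $F\subseteq M(\{v,y\})$, together with a cap $c\in N(F)$, such that every $vy$-hole has at most one vertex in $N(F)$. Thus no $vy$-hole meets $F$, and every branch is an anchor. A \emph{contact} of $F$ is a vertex of $N(F)$ that lies on a $vy$-hole.

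\begin{lemma}\label{grow}
If an anchor $F$ has no contact and $f\in N(F)\cap M(\{v,y\})$, then $F\cup\{f\}$ is an anchor.
\end{lemma}

\begin{proof}
If $f$ has two nonadjacent neighbors in a $vy$-hole $H$, then $f$ lies on a $vy$-hole and is a contact of $F$. Suppose that $f$ has exactly two neighbors in $H$, and that they are adjacent. The segments of $H$ from $v$ and from $y$ to these neighbors both form holes with the same path from $c$ to $f$. So they have equal parity, and $H$ is even.
\end{proof}

In the next four lemmas, $F$ is an anchor with cap $c$, $t$ is a contact adjacent to neither $v$ nor $y$, and $H$ is a $vy$-hole through $t$. Let $\{b_1,b_2\}=\{v,y\}$. For $i=1,2$, let the \emph{leg} $P_i$ be the path of $H-b_{3-i}$ from $b_i$ to $t$. Let $n_i$ be the neighbor of $t$ on $P_i$, and put $P_i^-=P_i\setminus\{t,n_i\}$. Let $P_3$ be an $F$-link from $c$ to $t$. The three paths form a pyramid, so their lengths have the same parity $\ell$. Put
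\[
O=M(t)\setminus (B\cup N[F]).
\]
No vertex of $M(t)$ is adjacent to both $n_1$ and $n_2$.

\begin{lemma}\label{pyr}
\begin{enumerate}
\item[(a)] $X\setminus A\subseteq N(t)$.
\item[(b)] No path in $O$ has one end with a neighbor in $P_1^-$ and the other end with a neighbor in $P_2^-$.
\item[(c)] Let $Z$ be a path from $b_1$ to $s\in N(F)\setminus (B\cup\{t\})$ with interior in $O\setminus N(c)$. Then $s\sim t$, $s$ has a neighbor in $P_2-t$, and $s$ is a contact or lies in $X\setminus A$.
\item[(d)] If $e\in B\cap N(F)$ and $e\not\sim t$, then $v,y$ are the only neighbors of $e$ in $H$, and the $F$-links from $e$ to $t$ have parity $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) let $b_1=v$.

(a) Let $e\in X\setminus A$ with $e\not\sim t$. As $X$ is a clique, the link from $e$ to $t$ along $P_1$ avoids $v$. So the links along $P_1$ and $P_2$ form a hole, and $e\notin N(F)$ since there is no theta. The first link forms a hole with $e$-$y$-$P_3$. The second either is $e$-$P_2$ or forms a hole with $e$-$v$-$P_3$. So both have parity $\ell+1$, a contradiction.

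(b) Let $J=j_1\cdots j_r$ be a shortest such path. It is disjoint from $H$, only $j_1$ has a neighbor in $P_1^-$, and only $j_r$ has one in $P_2^-$. By (a), $J$ lies on a $vy$-hole, so $c$ has no neighbor in $J$.

Suppose that $n_1$ has a neighbor in $J-j_1$ and $n_2$ has one in $J-j_r$. They do not both have neighbors in the interior of $J$, since that interior, $P_1^-\cup P_2^-$ and $\{t\}$ would give a theta. So by symmetry we may assume that $j_r$ is the only neighbor of $n_1$ in $J-j_1$. Then there is a theta between $j_r$ and $n_2$, through $P_2^-$, $\{n_1,t\}$ and a subpath of $J$.

Thus one of these neighbors does not exist. If $n_2$ has no neighbor in $J-j_r$, put $j=j_r$, $D_1=P_1^-\cup J$ and $D_2=P_2^-$. Otherwise put $j=j_1$, $D_1=P_1^-$ and $D_2=P_2^-\cup J$. Let $\alpha_i$ and $\beta_i$ be paths from $j$ to $n_i$ and to $b_i$, respectively, with interior in $D_i$. Since $X$ is a clique, $\alpha_1$ avoids $v$. So $\alpha_1\cup\alpha_2$ is an odd link, while $\beta_1\cup\beta_2$ is even. On the other hand, closing with $P_3$ gives
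\[
|\alpha_1|+|\beta_2|\equiv|\beta_1|+|\alpha_2|\equiv\ell+1 .
\]
(If $\alpha_2$ contains $b_2$, take $\beta_2$ to be a subpath of it; then $|\alpha_2|\equiv|\beta_2|+\ell+1$, which gives the second congruence.) The two resulting values of $|\alpha_1|+|\alpha_2|+|\beta_1|+|\beta_2|$ have different parities, a contradiction.

(c) Let $D$ be the component of $(P_1^-\cup (Z-s))\setminus N(n_2)$ that contains $P_1^-$. By (b), $b_1b_2$ is the only edge between $P_1^-\cup(Z-s)$ and $P_2^-$. It suffices to show that $s$ has neighbors in both $D\cup\{n_1\}$ and $P_2-t$. Indeed, $s$ then lies on a $vy$-hole or is adjacent to $v$ and $y$. Moreover, if $s\not\sim t$, then the links from $s$ to $t$ through these two sets avoid $v$, and with $F$ they give a theta.

If $s$ has a neighbor in $D$ and none in $P_2-t$, or one in $P_2^-$ and none in $P_1-t$, then some $vy$-hole contains both $s$ and $t$. (Use the edge $st$ or an $F$-link.) So we may suppose that $s$ has no neighbor in $D\cup P_2^-$ and is not adjacent to both $n_1$ and $n_2$.

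Let $j$ be the last vertex of $Z$ with a neighbor in $D$. Then $j\sim n_2$, so $j\not\sim n_1$. Let $Z'$ be the subpath of $Z$ from $j$ to $s$, and let $R$ be a $D$-link from $j$ to $n_1$. Since $n_2$-$R$ is odd, $R$ is even. Paths through $D$ from $b_1$ to $j$ have parity $\ell$, and those from $b_1$ to $n_1$ have parity $\ell+1$. Hence $b_1\notin R$.

Suppose first that $n_1$ has no neighbor in $Z'$. Let $j'$ be the last neighbor of $n_2$ on $Z'$, at distance $d$ from $j$. The path from $b_1$ to $s$ through $D$ and $Z'$, and the path from $b_2$ to $s$ through $n_2$ and $j'$, form holes with the same path from $s$ to $c$. So $d$ is even. If $j'=s$ and $s\sim t$, then $R\cup Z'\cup\{t\}$ is an even hole. Otherwise the routes $t$-$n_1$-$R$-$Z'$ and $t$-$n_2$-$j'$-$\cdots$-$s$ both close to holes, by the edge $st$ or by the same $F$-link. This makes $d$ odd, a contradiction.

So $n_1$ has a first neighbor $j''$ on $Z'$. Let $Z''$ be the subpath of $Z'-j$ that ends at $j''$. Suppose that $j''\not\sim t$. If $n_2$ has a neighbor in $Z''$, there is a theta between $n_1$ and $n_2$ through $Z''$, $P_1^-\cup P_2^-$ and $\{t\}$. If not, there is a theta between $j$ and $n_1$ through $Z''$, $D$ and $\{n_2,t\}$. Therefore $j''=s\sim t$, and so $s\not\sim n_2$ and $s\not\sim j$. Now $b_1$-$P_1$-$n_1$-$s$ has parity $\ell$, while $b_2$-$P_2$-$n_2$-$R$-$s$ has parity $\ell+1$. But both form holes with the same path from $s$ to $c$, a contradiction.

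(d) The links from $e$ to $t$ along $P_1$ and along $P_2$ both form holes with an $F$-link, so they have equal parity. Hence they do not form a hole with each other, which means that they contain $b_1$ and $b_2$. Their parity is then $\ell+1$.
\end{proof}

If $|P_i|\ge3$, let $L_i$ be the component of $O$ that contains $P_i^--b_i$. We call the sets $L_i$ that exist the \emph{leg sets}.

\begin{lemma}\label{leg}
Let $L$ be a leg set. Every vertex of $N(L)\cap N(F)$ is a contact or a neighbor of $v$. Moreover, $N(L)$ contains disjoint cliques $R\subseteq B$ and $T\subseteq N(t)\cap N(F)$ such that $N(L)\subseteq N(t)\cup R$ and
\begin{equation}\label{par}
\begin{minipage}{0.85\textwidth}
every path of $G[N[L]\cup\{t\}]$ from $R$ to $T\cup\{t\}$ with no interior vertex in $R\cup T\cup\{t\}$ has parity $\ell$.
\end{minipage}
\end{equation}
\end{lemma}

\begin{proof}
Let $L=L_1$. By Lemma~\ref{pyr}(b), $L$ is anticomplete to $P_2^-$.

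Suppose that a vertex $e$ as in Lemma~\ref{pyr}(d) has a neighbor in $L$. Follow a path from $e$ through $L$ until it first reaches a neighbor of some $n_i$, and extend it by $n_i$ and $t$. This link forms a hole with an $F$-link, so it has parity $\ell+1$, as does $e$-$P_2$. These two paths give an even hole, which contains $t$ if $i=1$ and avoids $t$ if $i=2$. So there is no such $e$. In particular $c\notin N(L)$, and Lemma~\ref{pyr}(c) applies to paths through $L$. This proves the first assertion. It also shows that $N(L)\subseteq N(t)\cup B$, and that every vertex of $N(L)\cap N(F)$ is adjacent to $t$ and has a neighbor in $P_2-t$.

Next, $N(L)\cap N(F)$ is a clique. Suppose that $k,k'$ in this set are nonadjacent. Their $L$-links are odd, so their $F$-links are even, and they do not both have neighbors in $P_2^-$. Say $n_2$ is the only neighbor of $k$ in $P_2-t$. The path from $n_2$ to $k'$ along $P_2-t$ is odd. Adding $k$ gives an even link that forms a hole with an $F$-link, a contradiction.

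No vertex $s\in N(L)\setminus B$ is adjacent to $c$. If $s\in N(F)$, this follows from Lemmas~\ref{pyr}(c) and~\ref{holes}. Otherwise $c$-$s$-$t$ forms a hole with $P_3$, so $\ell$ is odd. The paths $c$-$P_1$ and $c$-$P_2$ are then even, so $s$ has neighbors in both $P_1-t$ and $P_2-t$. Thus $s$ lies in $X$ or on a $vy$-hole, and neither is possible.

For $k\in (N(L)\cap N(F)\setminus B)\cup\{t\}$, fix an $F$-link from $c$ to $k$ and let $\lambda(k)$ be its parity, with $\lambda(t)=\ell$. Let $T$ be the set of those $k\neq t$ with $\lambda(k)=\ell$. Let $R=B\cap N(L)$ if $\ell$ is odd, and $R=B\cap N(L)\setminus N(t)$ if $\ell$ is even. In the even case, a vertex of $B\cap N(t)$ lies in $N(F)$, as otherwise it forms an even hole with $P_3$.

Take a path as in (\ref{par}), starting at $e\in R$, and let $k$ be its first vertex in $N(F)$. By the clique property, $k$ is the last or the last but one vertex. If $k=e$, then $\ell$ is odd and the path is an edge. If $k\in B-e$, then $\ell$ is even and the path has length two. Otherwise the subpath from $e$ to $k$ forms a hole with the link from $c$ to $k$, so it has parity $\lambda(k)$. As $k$ is the last vertex exactly when $\lambda(k)=\ell$, this proves (\ref{par}).
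\end{proof}

\begin{lemma}\label{findbis}
If $\ell$ is odd, then each leg set contains a bisimplicial vertex of $G$. If $\ell$ is even and no cap has a neighbor in a leg set, then either some leg set contains a bisimplicial vertex of $G$, or there is an induced $W^*$ whose vertices lie in $H\cup\{x,c\}$ and the sets $N[L_i]$.
\end{lemma}

\begin{proof}
Let $L=L_i$, and take $R,T$ as in the proof of Lemma~\ref{leg}. If $\ell$ is odd, add to $G[N[L]\cup\{t\}]$ a vertex $z$ complete to $R\cup T\cup\{t\}$. By (\ref{par}) the result is even-hole-free, and Theorem~\ref{bis} applies to $\{t,z\}$.

Let $\ell$ be even. Add to $G[N[L]\cup\{t\}]$ all edges between $R$ and $T\cup\{t\}$. Again (\ref{par}) shows that there is no even hole. Let $D_i$ be the component of $L\setminus N(n_{3-i})$ that contains $P_i^--b_i$. Apply Theorem~\ref{bis} to $\{t,n_{3-i}\}$ if $n_{3-i}\in N(L)$, and to $\{t\}$ otherwise. We obtain $u_i\in D_i$ that is bisimplicial in the new graph. We may assume that it is not bisimplicial in $G$. Then it has neighbors $e_i\in R$ and $k_i\in T$ that are nonadjacent in $G$. If instead $|P_i|=2$, put $D_i=\emptyset$ and $(e_i,u_i,k_i)=(b_i,n_i,t)$.

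The sets $D_1\cup\{n_1\}$, $D_2\cup\{n_2\}$ and $F\cup\{c\}$ are connected and pairwise anticomplete. As there is no theta between $e_i$ and $t$, we have $e_i\not\sim u_{3-i}$. So $e_1\ne e_2$, and $k_i$ is adjacent to neither $e_{3-i}$ nor $b_{3-i}$. It follows that each $k_i$ has neighbors in all three sets. Hence $k_1$ and $k_2$ are equal or adjacent. Since $e_1u_1k_1k_2u_2e_2$ is not a 6-hole, some $k\in\{k_1,k_2\}$ is adjacent to both $u_1$ and $u_2$. Thus $e_1u_1ku_2e_2$ is a 5-hole.

The vertex $k$ is a contact. It is adjacent to neither $v$ nor $y$, by the above and (\ref{par}). So $x\sim k$, by Lemma~\ref{pyr}(a) applied to $k$. Also $x\sim e_i$, since $e_i$ is not a cap, and therefore $x\sim u_i$. The only neighbors of $c$ among these six vertices are $e_1$ and $e_2$. This is an induced $W^*$.
\end{proof}

\begin{lemma}\label{single}
If $F$ is the only branch, then no path in $M(t)\setminus A'$ joins $B$ to $F$.
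\end{lemma}

\begin{proof}
Here $\ell$ is even. An $F$-link from a vertex of $B\setminus A'$ to $t$ would be odd, so by Lemma~\ref{pyr}(d) no vertex of $(B\setminus A')\cap M(t)$ lies in $N(F)$. A counterexample therefore gives a path $Z$ in $M(t)$ from some $e\in B\setminus A'$ to some $s\in S(F)$, with interior in $O$. The path $Z$ is even. By Lemma~\ref{pyr}(c), $Z-e$ is anticomplete to $P_1^-\cup P_2^-$. To avoid a theta, one of $n_1,n_2$ has no neighbor in $Z-e$, say $n_1$.

For each $i$, the paths $Z$ and $P_i$, the edge $eb_i$ and an odd $F$-link from $s$ to $t$ form an even cycle, which must have a chord. For $i=1$ this gives $e$ a neighbor in $P_1-b_1$. Then $e$ has none in $P_2-b_2$, since there is no theta between $e$ and $t$. For $i=2$ it follows that $n_2$ has a neighbor in $Z-e$. Now $Z-e$, $P_2^-$ and $P_1-b_1$ give a theta between $e$ and $n_2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

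The induction needs more sets than components of $M(K)$. Let $C$ be a connected set in an even-hole-free graph $G$. A \emph{root} for $C$ is a path $K$, with ends $p$ and $q$, of one of two kinds.
\begin{itemize}
\item A \emph{short root} is a clique of $G$ of size one or two such that $C$ is a component of $M(K)$. We put $G'=G[N[C]\cup K]$.
\item A \emph{long root} has length three or four. Its end $p$ is a vertex of $G$ in $M(C)$, and its other vertices are new. There are disjoint cliques $R_K,T_K\subseteq N(C)$ with $T_K\subseteq N(p)$ and $N(C)\subseteq N(p)\cup R_K$. Let $m$ be the neighbor of $p$ on $K$. We form $G'$ from $G[N[C]\cup\{p\}]$ and $K$ by making $q$ complete to $R_K$ and $m$ complete to $T_K$, and we require $G'$ to be even-hole-free.
\end{itemize}
By Theorem~\ref{bis}, the $W^*$-free case of Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{ind}
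Let $G$ be even-hole-free and $W^*$-free. If $C$ has a root and contains a bisimplicial vertex of $G$, then $C$ contains a good vertex of $G$.
\end{theorem}

Take a counterexample with $|C|$ minimum over all graphs. From now on we work in $G'$, where the vertices of $C$ have the same neighborhoods as in $G$. By minimality,
\begin{equation}\label{min}
\text{no nonempty proper subset of $C$ has a short root in $G$.}
\end{equation}
Choose a bisimplicial $v\in C$ with $N[v]$ minimal, and use the notation of Section~\ref{sec2}. A vertex of $X\cup Y$ with no neighbor in $M(v)$ would lie in $C$ and contradict this choice. By (\ref{min}), $M(v)$ is connected. Hence every cap has a neighbor in a branch, and every vertex of $A$ lies on a $vy$-hole.

Put $K^*=K$ if $K$ is short, and $K^*=\{p,m\}$ if $K$ is long. Call $x$ (or $y$) \emph{central} if it is complete to $K^*$. Claims~\ref{paths} and~\ref{many} also hold with $X$ and $Y$ interchanged.

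\begin{claim}\label{paths}
There is a path $Q_x$ from a cap to $K$ whose interior is contained in a branch, with the following properties.
\begin{enumerate}
\item[(i)] If $x\in N(C)$ and $x$ is not complete to $K$, then $x$ is adjacent to exactly one end $h$ of $K$, and $Q_x$ runs to the other end. All but the last two vertices of $Q_x$ lie in $C$, and the last but one is not adjacent to $h$.
\item[(ii)] If $x$ is complete to $K$, then $|K|=2$, and such a path exists for either choice of $h$.
\end{enumerate}
\end{claim}

\begin{proof}
If $x\in C$, then by (\ref{min}) the component of $M(x)$ that contains the caps also contains $K$. So let $x$ be adjacent to an end $h$ of $K$, and take $h=p$ if $K$ is long and $x\sim p$. No cap is adjacent to $h$, since $h\not\sim v$. If some cap lies in $N(C)$, then $Q_x$ is an edge.

Otherwise let $C_0$ be the component of $C\setminus N(x)$ that contains the caps. If $N(C_0)\subseteq N(x)\cup N(h)$, then $\{x,h\}$ is a short root for $C_0$, or $\{x\}$ is one when $h$ is a new vertex. This contradicts (\ref{min}). So some vertex of $N(C_0)$ is adjacent to neither $x$ nor $h$. It is adjacent to the other end of $K$, which gives $Q_x$. For a long root it also shows that $x$ is not adjacent to both ends, as $R_K$ is a clique.
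\end{proof}

In case (ii), write $Q^p$ and $Q^q$ for the paths that end at $p$ and at $q$. Both are even. In the other cases, $K\setminus N(x)$ lies in a branch, which we call $E_0$.

\begin{claim}\label{many}
If there is more than one branch, then $x$ is central, and for each branch $E$ the set $S(E)$ contains one vertex of $K^*$ and is complete to the other. For a long root, it follows that $S(E)\subseteq N[p]$.
\end{claim}

\begin{proof}
By (\ref{min}), no branch is contained in $C$. So for each branch $E$ that does not meet $K$, the set $S(E)$ contains a vertex of $K$. This vertex is not new, since $R_K$ and $T_K$ are cliques. We may therefore assume that $x\sim p$.

Let $\Sigma$ be the set of branches that can be reached, by steps between joined branches, from $E_0$ (in case (ii), from the branch used by $Q^p$). Let $\Gamma$ be the set of caps with a neighbor in a member of $\Sigma$. Suppose that some cap $c'$ is not in $\Gamma$. Then $c'\in C$. Let $C'$ be the component of $C\setminus(N(x)\cup\Gamma)$ that contains $c'$. A vertex of $N(C')\setminus\Gamma$ adjacent to neither $x$ nor $p$ would be adjacent to $q$. This is impossible if $q\in E_0$. In case (ii) it would give an even path from a cap outside $\Gamma$ to $q$, which forms an even hole with $Q^p$. So $\{x,p\}$ is a short root for $C'$ in $G-\Gamma$, and $C'$ contains a vertex $u$ that is good in $G-\Gamma$. If $u$ has a neighbor in $\Gamma$, then $u$ is a cap, and inside $N[u]$ the vertices of $\Gamma$ are twins of $v$. So $u$ is good in $G$, a contradiction.

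Thus $\Sigma$ contains all branches. If $x$ is not central, then $p\in S(E)$ for every branch $E$, contrary to Lemma~\ref{branch}(i). So $x$ is central. Each $S(E)$ meets $K^*$, and each branch is joined to another. Lemma~\ref{branch}(i) now gives the claim.
\end{proof}

\begin{claim}\label{orient}
After interchanging $X$ and $Y$ if necessary, there is a $y$-free bridge and \emph{(\ref{clean})} holds. Moreover, if there is more than one branch, then $y$ has no neighbor in $K^*$.
\end{claim}

\begin{proof}
We build a walk from $A$ to $A'$ through $M(v)$ whose interior first avoids $N(y)$ and then avoids $N(x)$. Follow $Q_y$, then $K$, and then $Q_x$ backwards. This works whenever $K$ has a vertex adjacent to neither $x$ nor $y$; in case (ii) we use the path that ends at this vertex. If there is no such vertex, then $K$ is an edge and one of $x,y$ is complete to it, since $G'$ has no 4-hole. We may then take $Q_x$ and $Q_y$ to end at the same vertex, say $p$. The walk is as required unless both $x$ and $y$ are complete to $K$. In that case $v$-$Q_x$ and $v$-$Q_y$ are both odd. So $Q_x-p$ and $Q_y-p$ intersect or are joined by an edge, and we omit $p$.

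Shortcutting the walk gives a bridge $P$ in whose interior all neighbors of $x$ strictly precede all neighbors of $y$. Suppose that both kinds occur. Let $s$ be the last neighbor of $x$, and $s'$ the first neighbor of $y$. The subpaths from $A$ to $s'$, from $s$ to $s'$ and from $s$ to $A'$ are all even. So $P$ is even, a contradiction. By symmetry we may assume that $P$ is $y$-free. If there is only one branch, Lemma~\ref{branch}(ii) gives (\ref{clean}).

Assume that there are several branches, so that Claim~\ref{many} applies. Let $s$ be the last neighbor of $x$ on $P$. It lies in $S(E')$, where $E'$ is the branch containing the next vertex of $P$. In particular $s\notin C$.

Suppose that $y$ is central. Then $s$ is the last but one vertex of $Q_y$. For a long root this gives $s\not\sim p$, contrary to Claim~\ref{many}. For a short root it gives $s\not\sim q$. But then $E'$ is the branch used by $Q^p$, so $S(E')$ is complete to $q$, again a contradiction.

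Hence $y$ is not central, and there is only one $y$-branch. This $y$-branch contains the interior of $P$. By the symmetric form of Lemma~\ref{branch}(ii), there is no $x$-free bridge. So $A$ is anticomplete to all branches.

Suppose that $y$ has a neighbor in $K^*$. We may assume that it is $p$, so $Q_y$ ends at $q$. If $K$ is long, then $Q_y$ enters $E_0$ through $S(E_0)\subseteq N(p)$, contrary to Claim~\ref{paths}. If $K$ is short, then $Q_y-q$ meets no branch, and has no neighbor in the branch used by $Q^q$. So $v$-$Q_y$ forms a hole with $Q^q$, and is even. Its last but one vertex is at odd distance from $v$, and hence has no neighbor in the branch used by $Q^p$. Now $v$-$Q_y$-$p$ and $Q^p$ give an even hole. So $y$ has no neighbor in $K^*$.

Finally, let $E$ be any branch. Following $P$ to $s$ and then using $K^*$, we can reach $S(E)$ from $A$ through $M(\{v,y\})$. Let $Z$ be a shortest such path, ending at $s''$. It meets no branch joined to $E$, because the vertex before such a branch would be adjacent to the vertex of $K^*$ in $S(E)$. So $v$-$Z$ forms a hole with an $E$-link from a cap, and is even. If $y\in N(E)$, then $y$-$v$-$Z$ and an odd $E$-link from $y$ to $s''$ form an even hole. This proves (\ref{clean}).
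\end{proof}

If $K$ is short and $x$ has exactly one neighbor in $K$, we call that neighbor $p$. If $K$ is long, a hole through a new vertex contains all new vertices, and so meets $E_0$. Hence no $vy$-hole contains a new vertex.

Let $E$ be a branch with $p\in S(E)$ if there is one, and let $E=E_0$ otherwise. In case (ii) of Claim~\ref{paths}, take the branch used by $Q^p$.

\begin{claim}\label{anchor}
There are an anchor $F$, a contact $t$ and a $vy$-hole $H$ through $t$ such that one of the following holds.
\begin{enumerate}
\item[(A)] $p\in N[F]$, and $t=p$ if $p$ is a contact. Moreover, either $E\subseteq F$, or $K$ is long, $K-p\subseteq F$ and the $F$-links from the cap of $F$ to $t$ are odd.
\item[(B)] $K$ is long, $F=E=E_0$ is the only branch, $m\in N(F)$, $t$ is adjacent to neither $v$ nor $y$, and $p$ has no neighbor in a leg set.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim~\ref{orient}, there is a path in $M(\{v,y\})$ from $E$ to a neighbor of $A$. So by Lemma~\ref{grow}, every anchor containing $E$ extends to one with a contact. If $p\in N[E]$, this gives (A).

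Otherwise $K$ is long, $x\in T_K$, $E=E_0$ is the only branch, and $m\in S(E)$. If $E$ has no contact, we extend the anchor $E\cup\{m\}$ and obtain (A). So assume that $E$ has contacts. Their legs are even. We may assume that (B) fails. Then, by Lemma~\ref{leg}, every contact of $E$ is adjacent to $p$. Fix a contact $t_0$ and a hole through it with $p\in N(L_1)$. Let $Z$ be a path from $b_1$ to $p$ with interior in $L_1$. Since $m\notin N(L_1)$, the path $Z$-$m$ forms a hole with an $E$-link from a cap. So $Z$ is odd.

First, some vertex of $T_K\cup\{p\}$ lies on a $vy$-hole. This is clear if $n_2\in T_K\cup\{p\}$, or if $p$ has a neighbor in $P_2^-$. Assume that neither holds. If $n_2$ has a neighbor in $Z$, then the path from $n_2$ to $p$ along $Z$ is odd. This gives an odd path from $b_2$ to $m$, which forms an even hole with an $E$-link from a cap. So $n_2$ has no neighbor in $Z$, and $Z\cup P_2$ is a $vy$-hole through $p$.

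Let $c$ be the cap at which $Q_x$ starts. We show that no contact $k$ of $E$ has a neighbor in $Q_x$. Suppose that $k$ does. Then $c\in C$, as otherwise $Q_x=cq$ and $k,c\in R_K$, although $k\not\sim c$. By (\ref{min}), applied to the component of $C\setminus N(k)$ containing $c$, there is a path $Q'$ in $M(\{p,k\})$ from a cap $c'$ to $q$, containing no other cap. In particular, $c$ and $q$ lie in the same component of $M(\{p,k\})$.

Apply Lemma~\ref{cut} to $k$ and the hole $Z\cup K\cup Q_x$. It shows that $k$ has exactly three neighbors on this hole: one on $Q_x$, the vertex $p$, and a neighbor of $p$. The last of these is not on $Z$, as that would give an odd path from $b_1$ to $k\in S(E)$ and hence an even hole. So $k\in T_K$, and $k$ has no neighbor in $Z-p$.

Let $Q''$ be $Q'$ extended along $K$ to $m$. By Lemma~\ref{single} for the contact $k$, the set $Q''\setminus\{c',m\}$ is anticomplete to the component of $M(k)\setminus A'$ that contains $v$ and $y$. So $Q''\cup Z$ is a hole, and $Q''$ is even. Now take a $vy$-hole through $k$. Each of its legs forms an even cycle with $Q''$, which must have a chord. Hence both neighbors of $k$ on that hole have neighbors in $Q''-c'$. They are not both adjacent to $m$, since $T_K\cup\{p\}$ is a clique. They do not both have neighbors in $Q''\setminus\{c',m\}$, since there is no theta. So replacing $k$ by a link through $Q''$ gives a $vy$-hole through $m$, a contradiction.

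Thus $(Q_x-c)\cup(K\setminus\{p,m\})$ is an anchor with no contact. By Lemma~\ref{grow}, adding $m$ gives an anchor $F$. It has a contact, and all its contacts lie in $T_K\cup\{p\}$. The path from $c$ to $m$ through $F$ is even, so (A) holds.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{ind}.} Take $F,t,H$ as in Claim~\ref{anchor}. If $t$ is adjacent to neither $v$ nor $y$, let $L$ denote any leg set.

If $t$ is adjacent to one of them, say $b_2$, then the other leg is odd and has length at least three. In this case let $L$ be the component of $M(\{t,b_2\})$ that contains the neighbor of $b_1$ on that leg. Consider a path from $b_1$ through $L$ to a vertex $s\in N(F)\setminus B$, with no earlier vertex in $N(F)$. If $s\not\sim b_2$, it extends to a $vy$-hole containing both $s$ and $t$. So $s\sim b_2$.

Hence in both cases $L\cap N[F]=\emptyset$, and every vertex of $N(L)\cap N(F)$ is a contact or a neighbor of $v$. Also $L\cap N[v]\subseteq A$, so $L$ can enter a branch $E'$ only through $S(E')$. We show that
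\begin{equation}\label{safe}
L\subseteq C\setminus\{v\}.
\end{equation}
First, $p\notin N[L]$. Under (A), $p\in N[L]$ would make $p$ a contact, and then $t=p$, which is impossible. Under (B), $p\notin N(L)$, and $p\in L$ would make the new vertex $m$ a contact. Since $N(C)\subseteq N(p)\cup N(q)$, it remains to show that $q\notin N[L]$.

This is clear if $q\in F$, or if $q$ is a new vertex in $N(F)$. If $K$ is long and there are several branches, then $L$ avoids $S(E_0)\subseteq N(p)$, and so avoids $N[E_0]\supseteq N[q]$.

The only remaining case is that $K$ is short and $x$ is central. Suppose that there is a path $Z$ from $v$ or $y$ to $q$ with interior in $L$. Its interior has no neighbor of $p$, and only its last interior vertex is adjacent to $q$. By Claim~\ref{many} and the inclusion $E\subseteq F$, the set $Z-q$ meets no branch and has no neighbor in the branches used by $Q^p$ and $Q^q$. So $Z\cup Q^q$ and $Z\cup Q^p$ are both holes. Their lengths have different parities, a contradiction. This proves (\ref{safe}).

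By (\ref{min}) and (\ref{safe}), $t$ is adjacent to neither $v$ nor $y$. If $\ell$ is even, then $E\subseteq F$, and the leg sets meet no branch. Indeed, either $E$ is the only branch, or every $S(E')$ is disjoint from $C$ by Claim~\ref{many}. So Lemma~\ref{findbis} applies. A copy of $W^*$ given by that lemma would contain no new vertex, and would be an induced subgraph of $G$. Hence some leg set $L$ contains a bisimplicial vertex.

Take $R$ and $T$ for $L$ from Lemma~\ref{leg}. Attach to $t$ a new path of length three or four and of parity $\ell$, with its second vertex complete to $T$ and its last vertex complete to $R$. A hole through a new vertex consists of all the new vertices and a path as in (\ref{par}), so it is odd. Thus $L$ has a long root. By (\ref{safe}) and the minimality of $C$, the set $L$ contains a good vertex, a contradiction. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.} It remains to treat pyramid-free graphs. Take a smallest counterexample $C$ in this class; it has a short root. For short roots, the argument up to Claim~\ref{anchor} uses only short roots in induced subgraphs of $G$, and does not use $W^*$-freeness. So it produces an anchor $F$ with a contact $t$. A $vy$-hole through $t$ and an $F$-link from the cap to $t$ form an induced pyramid, a contradiction. \qed

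\section{Proof of Theorem~\ref{div}}\label{sec4}

\noindent\textbf{Proof of Theorem~\ref{div}.} We use induction on $|V(G)|$. The statement is clear for complete graphs. Otherwise Theorem~\ref{main} gives a good vertex $v$. Let $Q_1$ and $Q_2$, possibly equal, be the maximal cliques that contain $v$. Let $D$ be a chordal induced subgraph of $G-v$ that meets every maximal clique of $G-v$. Then $D$ meets every maximal clique of $G$ other than $Q_1$ and $Q_2$.

If $D$ meets these two as well, we are done. Otherwise, say $D\cap Q_1=\emptyset$. Then the neighbors of $v$ in $D$ lie in the clique $Q_2$. So $D\cup\{v\}$ is chordal, and it meets every maximal clique of $G$.

Chordal graphs are perfect, and under positive weights every clique of maximum weight is maximal. As both classes are hereditary, their members are perfectly weight divisible. \qed

\medskip
Corollary~\ref{cor} follows, since $W^*$ induces a 5-wheel, and deleting a good vertex reduces the number of maximal cliques by at most two.

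We finish with the example mentioned in the introduction. Take a clique $\{v_1,v_2,v_3,v_4\}$ and a stable set $\{a_1,a_2,a_3,a_4\}$, with $a_i\sim v_i$ for each $i$. Add a vertex $x$ complete to $\{a_1,a_2,v_1,v_2\}$, a vertex $x'$ complete to $\{a_3,a_4,v_3,v_4\}$, and a vertex $w$ complete to $\{a_1,a_2,a_3,a_4,x,x'\}$.

Every hole of this graph consists of $w$, two of its neighbors and two of the $v_i$, so the graph is even-hole-free. We have $M(w)=\{v_1,v_2,v_3,v_4\}$, and each $v_i$ lies in three maximal cliques. For $v_1$ they are $\{v_1,a_1,x\}$, $\{v_1,v_2,x\}$ and $M(w)$. So the conclusion of Theorem~\ref{main} fails for $K=\{w\}$.

The vertices $a_i$ in this example are good. We do not know whether every nonempty even-hole-free graph has a good vertex. By the proof of Theorem~\ref{div}, a positive answer would settle Conjecture~\ref{conj}.

\end{document}
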